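\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Wasserstein contraction for anharmonic chains between heat baths with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain of oscillators placed between two wave fields is one of the basic Hamiltonian models of heat conduction. Once the fields are eliminated, it obeys a degenerate Langevin equation in which both the friction and the noise have memory. Relaxation is known at a single temperature, and for rational couplings, which make the dynamics Markovian in finitely many variables. We dispense with both conditions for the chains of Eckmann, Pillet and Rey-Bellet, whose potential is harmonic at infinity but has an anharmonic part of arbitrary size. A coupling shows that the dynamics contracts the Wasserstein distance, and hence relaxes to a unique steady state, which is mixing. The rate is exponential when the memory decays exponentially. It is $t^{-\sigma}$, and this is sharp, for kernels of order $t^{-\sigma}$ with $\sigma>1$. The estimates extend to any number of weakly interacting chains. The mechanism is that a Markovian part of the noise acts on one combination of the variables, to which all the others, memory included, are slaved.
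\end{abstract}

\section{Introduction}
\subsection{The model}

Does a nonlinear chain of oscillators, attached to two infinite heat baths at different temperatures, forget its initial state? We study this question on the following generalized Langevin equation.

Let $n,d\geqslant1$, $T_L>0$, $T_R\geqslant0$, $V\in\mathcal C^2((\R^d)^n)$, and let $K_L,K_R$ be even continuous functions of positive type on $\R$. Write $\iota_L,\iota_R:\R^d\to(\R^d)^n$ for the inclusions of the first and of the last site, and $\Pi_\ell=\iota_\ell\iota_\ell^T$ for $\ell\in\{L,R\}$. The positions $q=(q^1,\dots,q^n)$ and the momenta $p$ solve
\begin{equation}\label{eq:GLE}
\left\{\begin{array}{rcl}
\dot q_t&=&p_t\,,\\[3pt]
\dot p_t&=&\displaystyle-\na V(q_t)-\int_{-\infty}^t\Gamma(t-s)q_s\,\dd s+\iota_LF^L_t+\iota_RF^R_t\,,
\end{array}\right.
\end{equation}
where $\Gamma=K_L'\Pi_L+K_R'\Pi_R$. The forces $F^L,F^R$ are independent centred stationary Gaussian processes in $\R^d$, indexed by $\R$, with covariances $T_\ell K_\ell(t-s)I_d$. We write $X=(q,p)$ and $F=(F^L,F^R)$. An integration by parts shows that $K_\ell$ is a friction kernel, and that the chain feels the effective potential
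\[
V_{\rm eff}(q)=V(q)-\tfrac12K_L(0)|q^1|^2-\tfrac12K_R(0)|q^n|^2\,.
\]

Equation \eqref{eq:GLE}, with $q_s=0$ for $s<0$, is what remains of the dynamics with Hamiltonian
\begin{equation}\label{eq:H}
\tfrac12|p|^2+V(q)+\sum_{\ell\in\{L,R\}}\int_\R\Big(\tfrac12|\pi_\ell|^2+\tfrac12|\partial_x\phi_\ell|^2+\chi_\ell\,\iota_\ell^Tq\cdot\partial_x\phi_\ell\Big)\dd x
\end{equation}
when the fields $(\phi_\ell,\pi_\ell)$ start from their free Gibbs measures at temperatures $T_\ell$ and are integrated out \cite{EPR1,RB}. The kernels are given in terms of the coupling functions $\chi_\ell$ by $\hat K_\ell=|\hat\chi_\ell|^2$, where $\hat K(\omega)=\int_\R K(t)e^{-i\omega t}\dd t$.

The following conditions are in force throughout.
\begin{itemize}
\item[(A1)] $K_L$ and $K_R$ are absolutely continuous and vanish at infinity. There is a non-increasing $k:[0,\infty)\to(0,\infty)$ with $\int_0^\infty tk(t)\dd t<\infty$ and $|K_L'|+|K_R'|\leqslant k$ almost everywhere on $\R_+$.
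\item[(A2)] There are $c_0>0$ and an integer $\nu\geqslant1$ such that $\hat K_L(\omega)\geqslant c_0(1+\omega^2)^{-\nu}$ for all $\omega\in\R$.
\item[(A3)] The Hessian of $V$ is bounded. Its $d\times d$ blocks satisfy $(\na^2V)_{ij}=0$ for $|i-j|\geqslant2$ and $-v\cdot(\na^2V)_{i,i+1}v\geqslant\kappa|v|^2$ for all $v\in\R^d$, with $\kappa\in(0,1]$. Moreover $\na V_{\rm eff}(q)=Qq+b(q)$, where $Q$ is symmetric positive definite and $b$ is bounded.
\end{itemize}
Condition (A3) describes the chains of Eckmann, Pillet and Rey-Bellet \cite{EPR1}, with less smoothness. There is no restriction on the size of $b$, so the pinning potentials may have many deep wells. Conditions (A1) and (A2) hold for $K_\ell(t)=(1+|t|)^{-\sigma}$ with $\sigma>1$, and for couplings of finite range such as $\chi_\ell(x)=e^{-x}\mathbf 1_{[0,1]}(x)$.

At a single temperature, Jak\v si\'c and Pillet \cite{JP} proved return to equilibrium for general couplings, under a polynomial lower bound in the spirit of (A2). Their proof uses the invariant Gibbs measure and gives no rate. Out of equilibrium, existence, uniqueness and mixing of the steady state were obtained in \cite{EPR1,EPR2} when $1/\hat K_\ell$ is a polynomial. In that case finitely many auxiliary variables turn \eqref{eq:GLE} into a hypoelliptic diffusion. Later works reached superquadratic potentials, exponential rates and networks \cite{EH,RT,CEHR}, always for finite-dimensional diffusions. For other kernels, the results we know of are harmonic \cite{SL}, perturbative in the anharmonicity \cite{Maassen}, or at equilibrium with infinite sums of exponentials \cite{GHMN,HMN}. The relaxation of the non-Markovian Langevin equation out of equilibrium is recorded as open in the introduction of \cite{Hairer}. The theory started there, and continued for instance in \cite{LiSieber}, concerns memory in the noise and excludes the delay term of \eqref{eq:GLE}. We solve the problem under (A1)--(A3).

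Our approach comes from the work of Herda, Monmarch\'e and Perthame \cite{HMP} on a neuron model with two variables, only one of which receives noise. They balance the two variables in a modified distance, so that the noiseless one contracts whenever the noisy one is small. A regularized mirror coupling and a concave function then take care of the noisy one. This builds on \cite{LR,Eberle,EGZ}; see also \cite{Monmarche} for recent developments in the Markovian setting. The method suits our problem, because it requires no knowledge of the steady state and no regularity of the transition laws.

Three obstacles stand between that setting and ours. First, \eqref{eq:GLE} contains no Brownian motion to reflect. We find one by the classical device of splitting the spectral density of $F^L$, and we freeze the rest of the noise. Second, this Brownian motion is separated from the far end of the chain by $2n+\nu-1$ integrations. We therefore repeat the balancing of \cite{HMP} along the chain, as in the backstepping method of control theory \cite{KKK}. Third, the friction has infinite range. We put the force that the past has yet to exert inside the concave function, and we keep it bounded by inserting synchronous phases of fixed length.

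Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} their proofs. Section~\ref{sec:many} deals with many interacting chains.

\subsection{Main results}\label{sec:results}

An \emph{initial condition} consists of a c\`adl\`ag random past $(q_s)_{s\leqslant0}$ and a random momentum $p_0$ such that
\[
\mm(X):=\E|p_0|+\sup_{s\leqslant0}\E|q_s|<\infty\,.
\]
As in \cite{Hairer}, we require it to be \emph{non-anticipating}, that is, conditionally independent of $F$ given $(F_s)_{s\leqslant0}$. Deterministic bounded data are an example. Since $\na V$ is Lipschitz, each initial condition gives a pathwise unique \emph{solution} of \eqref{eq:GLE} on $\R_+$. A \emph{steady state} is a stationary process $(X^*,F)$ which solves \eqref{eq:GLE} on $\R$ and whose past is an initial condition in this sense. We denote by $\mathcal W_1$ the $L^1$-Wasserstein distance. For several time marginals, it is taken with respect to the sum of the Euclidean distances.

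\begin{theorem}[Contraction]\label{thm:contraction}
There is a bounded function $\rho$ on $\R_+$, tending to $0$ at infinity, with the following property. If $X,X'$ are two solutions whose initial conditions are jointly non-anticipating, then for all $t\geqslant0$,
\begin{equation}\label{eq:contraction}
\mathcal W_1\big(\Law(X_t),\Law(X_t')\big)\leqslant\rho(t)\,\mm(X-X')\,.
\end{equation}
Moreover, for some $C',\lambda>0$, one can take
\begin{itemize}
\item[(i)] $\rho(t)=C'e^{-\lambda t}$ if $k(t)=Ce^{-\delta t}$ with $\delta>0$;
\item[(ii)] $\rho(t)=C'(1+t)^{-\sigma}$ if $k(t)=C(1+t)^{-1-\sigma}$ with $\sigma>1$.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-equilibrium steady state]\label{thm:ness}
Equation \eqref{eq:GLE} has a steady state $(X^*,F)$, which is unique in law. There is $C>0$ such that, for every solution $X$ and all $t,t_1,\dots,t_J\geqslant0$,
\begin{equation}\label{eq:relax}
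\mathcal W_1\Big(\Law\big((X,F)_{t+t_j}\big)_{j\leqslant J},\Law\big((X^*,F)_{t_j}\big)_{j\leqslant J}\Big)\leqslant C\big(1+\mm(X)\big)\sum_{j=1}^J\rho(t+t_j)\,.
\end{equation}
In case (ii), the rate $t^{-\sigma}$ in \eqref{eq:relax} cannot be replaced in general by $o(t^{-\sigma})$.
\end{theorem}

\begin{corollary}\label{cor:mixing}
Let $X$ be a solution defined under a probability $\mathbb P$, and let $\tilde{\mathbb P}\ll\mathbb P$ be another probability. Under $\tilde{\mathbb P}$, the finite-dimensional marginals of $(X,F)_{t+\cdot}$ converge weakly to those of the steady state as $t\to\infty$. In particular, the steady state is mixing.
\end{corollary}

Neither the difference of the temperatures nor the coupling to the baths is assumed to be small. Corollary~\ref{cor:mixing} is the counterpart, at two temperatures, of return to equilibrium. It applies to every initial state of \eqref{eq:H} that has a density with respect to the product of the Lebesgue measure and the two Gibbs measures. It also shows, through Birkhoff's theorem, that time averages converge almost surely in the steady state.

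\section{Proofs}\label{sec:proofs}

Convolutions are taken on $\R_+$, and $\|\cdot\|_1$ is the norm of $L^1(\R_+)$. We set $\bar k(t)=\int_t^\infty k$. By (A1), $\bar k$ is integrable and $|K_\ell|\leqslant\bar k$ on $\R_+$. We use several times that the convolution of an integrable function with a bounded function vanishing at infinity is bounded and vanishes at infinity. Constants depend only on the data in \eqref{eq:GLE} and (A1)--(A3).

\subsection{A hidden diffusion}\label{sec:hidden}

Let $a=\sqrt{c_0T_L}$, let $W$ be a two-sided Brownian motion in $\R^d$, and let $u=(u^1,\dots,u^\nu)$ be the stationary solution of
\begin{equation}\label{eq:u}
\dd u^j_t=(u^{j+1}_t-u^j_t)\dd t\quad(j<\nu)\,,\qquad\dd u^\nu_t=-u^\nu_t\dd t+a\,\dd W_t\,.
\end{equation}
The covariance of each coordinate of $u^1$ has Fourier transform $a^2(1+\omega^2)^{-\nu}$. By (A2), the integrable function $T_L\hat K_L(\omega)-a^2(1+\omega^2)^{-\nu}$ is non-negative. It is thus the Fourier transform of the covariance of a centred stationary Gaussian process $S$, which we take with $d$ independent coordinates and independent of $W$. Then $u^1+S$ has the law of $F^L$. All these processes have continuous versions, since the $K_\ell$ are Lipschitz.

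Given an initial condition (or a pair of them), we enlarge the probability space by drawing $(S,u)$ from its conditional law given $u^1+S=F^L$, with independent extra randomness. We call $\cE=(S,F^R)$ the \emph{environment}. For $s\geqslant0$, let $\cG_s$ be generated by the whole of $\cE$, by $(u_v)_{v\leqslant s}$ and by the initial condition. By non-anticipation, the conditional law of the initial condition given $(\cE,u)$ depends only on $(F_v)_{v\leqslant0}$, which is a function of $\cE$ and $(u_v)_{v\leqslant0}$. Hence the increments of $W$ after time $s$ are independent of $\cG_s$.

For a measurable and locally bounded $g:\R_+\to(\R^d)^n$, let $Y^{y,g}=(q,p,u)$ be the solution, started at $y$, of \eqref{eq:u} and
\begin{equation}\label{eq:frozen}
\dot q_t=p_t\,,\qquad\dot p_t=-\na V(q_t)-(\Gamma*q)(t)+\iota_Lu^1_t+g_t\,.
\end{equation}
Let $X$ solve \eqref{eq:GLE} and put $Y=(X,u)$. Conditionally on $\cG_s$, the process $Y_{s+\cdot}$ has the law of $Y^{y,g}$ with
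\begin{equation}\label{eq:conditional}
y=Y_s\,,\quad g_t=\iota_LS_{s+t}+\iota_RF^R_{s+t}+h^{(s)}_t\,,\quad h^{(s)}_t=-\int_{-\infty}^s\Gamma(s+t-v)q_v\,\dd v\,.
\end{equation}
Here $h^{(s)}$ is almost surely bounded, because $k$ is non-increasing, and
\begin{equation}\label{eq:h}
\E|h^{(s)}_t|\leqslant\bar k(t)\sup_{v\leqslant s}\E|q_v|\,.
\end{equation}
All our results will follow from the next estimate, which is uniform in the environment.

\begin{proposition}\label{prop:frozen}
There is a bounded integrable function $\rho_0$, vanishing at infinity, such that for all $y,y',g,g'$ and $t_1,\dots,t_J\geqslant0$,
\[
\mathcal W_1\Big(\Law\big(Y^{y,g}_{t_j}\big)_{j\leqslant J},\Law\big(Y^{y',g'}_{t_j}\big)_{j\leqslant J}\Big)\leqslant\sum_{j=1}^J\Big(\rho_0(t_j)|y-y'|+\big(\rho_0*|g-g'|\big)(t_j)\Big)\,.
\]
In cases (i) and (ii) of Theorem~\ref{thm:contraction}, $\rho_0$ has the form stated there for $\rho$.
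\end{proposition}

\subsection{The couplings}\label{sec:couplings}

Let $Y$ and $Y'$ solve \eqref{eq:u}--\eqref{eq:frozen} with data $(y,g)$ and $(y',g')$ and with Brownian motions $W$ and $W'$. Put $Z=Y-Y'=(\Delta q,\Delta p,\Delta u)$, $h=g-g'$ and $m=2n+\nu$. We list the blocks of $Z$ starting from the one farthest from the noise:
\[
(x^1,\dots,x^m)=(\Delta q^n,\Delta p^n,\Delta q^{n-1},\Delta p^{n-1},\dots,\Delta q^1,\Delta p^1,\Delta u^1,\dots,\Delta u^\nu)\,.
\]
Given gains $\gamma_1,\dots,\gamma_{m-1}>0$ and weights $\varepsilon_1,\dots,\varepsilon_m\in(0,1]$, define
\begin{equation}\label{eq:r}
\begin{gathered}
w^1=x^1\,,\qquad w^{j+1}=x^{j+1}+\gamma_jw^j\,,\qquad z_t=\sum_{j=1}^m|w^j_t|\,,\\
r_t=\sum_{j=1}^m\varepsilon_j|w^j_t|+(m+1)(\bar k*z)(t)\,.
\end{gathered}
\end{equation}
As a function of $Z_t$, the quantity $z_t$ is a norm. The last term of $r_t$ controls the total force that the difference of the two pasts will exert after time $t$.

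Fix $\xi\in(0,1]$ and Lipschitz functions $\alpha,\beta:\R_+\to[0,1]$ with $\alpha^2+\beta^2=1$, $\beta=0$ on $[0,\xi/2]$ and $\beta=1$ on $[\xi,\infty)$. Let $B,B'$ be independent Brownian motions in $\R^d$, and let $e_t=w^m_t/|w^m_t|$, with $e_t=0$ if $w^m_t=0$. We take
\begin{equation}\label{eq:coupling}
\dd W_t=\alpha_t\dd B_t+\beta_t\dd B'_t\,,\qquad\dd W'_t=\alpha_t\dd B_t+\beta_t(I_d-2e_te_t^T)\dd B'_t\,,
\end{equation}
and alternate between two kinds of phases, which depend on two constants $r_*,T_*\geqslant1$.
\begin{itemize}
\item In a \emph{mirror phase}, $\alpha_t=\alpha(|w^m_t|)$ and $\beta_t=\beta(|w^m_t|)$. The phase ends as soon as $r_t\geqslant r_*$.
\item In a \emph{synchronous phase}, $\alpha_t=1$ and $\beta_t=0$. The phase lasts for a time $T_*$.
\end{itemize}
The first phase is a mirror phase. Within each phase, the coefficients of the equation for $(Y,Y')$ are Lipschitz functionals of the path, and a bounded time interval contains finitely many phases. So the coupled process is well defined. By L\'evy's theorem, $W$ and $W'$ are Brownian motions, and thus $Y$ and $Y'$ have the laws of $Y^{y,g}$ and $Y^{y',g'}$.

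We first choose the gains and the weights so that $w^m$ is the only variable that can make $r$ grow.

\begin{lemma}\label{lem:balance}
The $\gamma_j$, the $\varepsilon_j$ and a constant $C_*$ can be chosen, independently of $\xi$, $r_*$ and $T_*$, so that
\begin{equation}\label{eq:dr}
\dd r_t=\varsigma_t\,\dd t+2a\varepsilon_m\beta_t\,e_t\cdot\dd B'_t\,,\qquad\varsigma_t\leqslant-z_t-(k*z)(t)+C_*|w^m_t|+m|h_t|\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\na V(q_t)-\na V(q'_t)=H_t\Delta q_t$, where $H_t$ is the average of $\na^2V$ on the segment $[q'_t,q_t]$. By (A3), and since $\Gamma$ is block diagonal,
\[
\dot x^j=A^jx^{j+1}+\varphi^j\quad(j<m)\,,\qquad\dd x^m=\varphi^m\dd t+a\,\dd(W-W')\,.
\]
Here $A^j_t=-(H_t)_{i,i-1}$ if $x^j=\Delta p^i$ with $i\geqslant2$, and $A^j_t=I_d$ otherwise. The remainder $\varphi^j$ involves only $h$, the blocks $x^1,\dots,x^j$ and their past. More precisely, for some $\Lambda\geqslant1$,
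\[
v\cdot A^jv\geqslant\kappa|v|^2\,,\qquad|A^j|\leqslant\Lambda\,,\qquad|\varphi^j|\leqslant\Lambda\Big(|h|+\sum_{i\leqslant j}\big(|x^i|+k*|x^i|\big)\Big)\,.
\]
In the variables \eqref{eq:r}, this becomes
\[
\dot w^j=A^j(w^{j+1}-\gamma_jw^j)+\psi^j\quad(j<m)\,,\qquad\dd w^m=\psi^m\dd t+2a\beta_t\,e_t\,(e_t\cdot\dd B'_t)\,,
\]
with $\psi^1=\varphi^1$ and $\psi^{j+1}=\varphi^{j+1}+\gamma_j\big(A^j(w^{j+1}-\gamma_jw^j)+\psi^j\big)$. By induction on $j$,
\[
|\psi^j|\leqslant L_j\big(z+k*z+|h|\big)\,,
\]
where $L_j\geqslant1$ depends on $\gamma_1,\dots,\gamma_{j-1}$ but not on the later gains. We may therefore define, successively for $j=1,2,\dots$,
\[
\varepsilon_j=\frac1{L_j}\,,\qquad\gamma_j=\frac{C_*}{\kappa\varepsilon_j}\,,\qquad\text{where}\quad C_*=1+\Lambda+m+(m+1)\bar k(0)\,.
\]

For $j<m$, the function $|w^j|$ is absolutely continuous and, almost everywhere,
\[
\varepsilon_j\frac{\dd}{\dd t}|w^j|\leqslant-C_*|w^j|+\Lambda|w^{j+1}|+z+k*z+|h|\,.
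\]
For $j=m$, apply It\^o's formula to $(\epsilon^2+|w^m|^2)^{1/2}$. The second order term is $2a^2\beta_t^2\epsilon^2(\epsilon^2+|w^m|^2)^{-3/2}$. It tends to $0$ uniformly as $\epsilon\to0$, because $\beta_t=0$ when $|w^m_t|\leqslant\xi/2$. Hence
\[
\dd|w^m_t|=e_t\cdot\psi^m_t\,\dd t+2a\beta_t\,e_t\cdot\dd B'_t\,.
\]
Finally, $\frac{\dd}{\dd t}(\bar k*z)=\bar k(0)z-k*z$. Adding up, we find
\[
\varsigma\leqslant-C_*(z-|w^m|)+\Lambda z+m\big(z+k*z+|h|\big)+(m+1)\big(\bar k(0)z-k*z\big)\,,
\]
which is \eqref{eq:dr}.
\end{proof}

\subsection{Synchronous coupling: return from large distances}

When $b$, $g$ and $W$ are removed from \eqref{eq:u}--\eqref{eq:frozen}, we are left with a linear system $\dot Z=\mathsf AZ+\mathsf G*Z$, where $|\mathsf G|\leqslant k$. Let $\cR$ be its resolvent, defined by $\dot\cR=\mathsf A\cR+\mathsf G*\cR$ and $\cR(0)=I$. The solution with a source term $\delta$ is $\cR Z_0+\cR*\delta$.

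\begin{lemma}\label{lem:resolvent}
The resolvent $\cR$ is integrable, bounded, and vanishes at infinity.
\end{lemma}

\begin{proof}
Denote Laplace transforms by a tilde. By the theorem of Grossman and Miller \cite{GM} (see also \cite[Chapter 3]{GLS}), for an integrable kernel $\mathsf G$, the resolvent is integrable if and only if $\det(s-\mathsf A-\tilde{\mathsf G}(s))\neq0$ whenever $\re s\geqslant0$. In that case $\dot\cR$ is integrable too, which gives the other two claims. Since $K_\ell(0)+\widetilde{K'_\ell}(s)=s\tilde K_\ell(s)$, the determinant equals $(s+1)^{\nu d}\det M(s)$, with
\[
M(s)=s^2+Q+s\tilde K_L(s)\Pi_L+s\tilde K_R(s)\Pi_R\,.
\]
The matrix $M(0)=Q$ is invertible. Suppose that $M(s)v=0$ with $s\neq0$ and $\re s\geqslant0$. The real part of $\bar v\cdot M(s)v/s$ gives
\[
\re(s)|v|^2+\re(1/s)\,\bar v\cdot Qv+\re\tilde K_L(s)\,|v^1|^2+\re\tilde K_R(s)\,|v^n|^2=0\,.
\]
The function $\re\tilde K_\ell$ equals $\hat K_\ell/2\geqslant0$ on the imaginary axis, and it is the Poisson integral of these values in the half-plane. So all four terms are non-negative, and $\re\tilde K_L(s)>0$ by (A2). Therefore $v^1=0$.

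For real $v'$, we have $Qv'=\lim_{t\to\infty}t^{-1}\int_0^t\na^2V_{\rm eff}(t'v')v'\,\dd t'$. By (A3), it follows that $Q$ is block tridiagonal and that the blocks $Q_{i,i+1}$ are invertible. The successive rows of $M(s)v=0$ then give $v^2=\dots=v^n=0$.
\end{proof}

\begin{lemma}\label{lem:return}
The constants $r_*$, $T_*$ and a constant $C_1$ can be chosen, independently of $\xi$, so that the following holds whenever $r_0\leqslant r_*/2$ and $|h|\leqslant1$. Almost surely, $z_t\leqslant C_1r_*$ for all $t\geqslant0$, and $r\leqslant r_*/2$ at the beginning of each mirror phase.
\end{lemma}

\begin{proof}
In this proof, the constants and the functions $\epsilon_1,\epsilon_2$ do not depend on $r_*$ or $T_*$. We argue by induction on the phases. During a mirror phase that begins with $r\leqslant r_*/2$, we have $r\leqslant r_*$, so that $z\leqslant r_*/\min_j\varepsilon_j$. If it ends at a finite time $\tau$, then $r_\tau=r_*$. For $t\in[0,T_*]$,
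\begin{equation}\label{eq:duhamel}
Z_{\tau+t}=\cR(t)Z_\tau+\int_0^t\cR(t-s)(\delta_s+\delta'_s)\dd s\,,\qquad\delta'_s=\int_0^\tau\mathsf G(\tau+s-v)Z_v\,\dd v\,,
\end{equation}
where $\delta$ collects $h$ and the difference of the terms $b$, so that $|\delta|\leqslant1+2\|b\|_\infty$. We have $|Z_\tau|\leqslant Cr_*$ and
\[
\int_0^\infty|\delta'_s|\,\dd s\leqslant C(\bar k*z)(\tau)\leqslant Cr_*\,.
\]
Since $\cR$ is bounded and integrable and $r_*\geqslant1$, \eqref{eq:duhamel} gives $z_{\tau+t}\leqslant C_1r_*$. The constant $C_1\geqslant1/\min_j\varepsilon_j$ is the same for all phases. So $z\leqslant C_1r_*$ on $[0,\tau+T_*]$.

This bound on the past implies $|\delta'_s|\leqslant Cr_*\bar k(s)$. Using \eqref{eq:duhamel} again, we get
\[
z_{\tau+t}\leqslant C_2+r_*\epsilon_1(t)\,,\qquad\epsilon_1=C\big(|\cR|+|\cR|*\bar k\big)\,,
\]
and then
\[
(\bar k*z)(\tau+t)\leqslant C_1r_*\int_t^\infty\bar k+C_2\|\bar k\|_1+r_*(\bar k*\epsilon_1)(t)\,.
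\]
Thus $r_{\tau+t}\leqslant C_3+r_*\epsilon_2(t)$, where $\epsilon_2$ vanishes at infinity. It remains to take $r_*=\max(1,4C_3)$ and $T_*\geqslant1$ such that $\epsilon_2(T_*)\leqslant1/4$.
\end{proof}

\subsection{Mirror coupling: proof of Theorem~\ref{thm:contraction}}\label{sec:mirror}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
We assume first that $r_0\leqslant r_*/2$ and $|h|\leqslant1$. No constant below depends on $\xi$. Let
\[
f(r)=\frac{1-e^{-\mu r}}\mu\,,\qquad\mu=\frac{C_*r_*}{2a^2\varepsilon_m^3}\,.
\]
Let $N_t=1$ during synchronous phases and $N_t=0$ otherwise. We define $D_t=f(r_t)$ during mirror phases, and
\[
D_t=f(r_*)-\frac{t-\tau}{T_*}\big(f(r_*)-f(r_*/2)\big)
\]
during a synchronous phase $[\tau,\tau+T_*)$. We examine the two kinds of phases in turn.

\begin{itemize}
\item In a mirror phase, $f''=-\mu f'$ and \eqref{eq:dr} show that the drift of $D$ is at most
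\[
f'(r_t)\Big(-z_t-(k*z)(t)+m|h_t|+C_*|w^m_t|-2a^2\varepsilon_m^2\mu\beta_t^2\Big)\,.
\]
If $|w^m_t|\geqslant\xi$, then $\beta_t=1$ and $|w^m_t|\leqslant r_*/\varepsilon_m$, so the last two terms have a non-positive sum by the choice of $\mu$. If $|w^m_t|<\xi$, their sum is at most $C_*\xi$. Besides, $e^{-\mu r_*}\leqslant f'(r_t)\leqslant1$.
\item In a synchronous phase, $D$ decreases at a constant positive rate, while $z+k*z+N$ is bounded by Lemma~\ref{lem:return}. By the same lemma, $D$ is continuous at the beginning of the phase, and its jump at the end is non-positive.
\end{itemize}
Consequently there are $c_1>0$ and a martingale $\mathcal M$ such that, jumps included,
\begin{equation}\label{eq:dD}
\dd D_t\leqslant-c_1\big(z+k*z+N\big)(t)\,\dd t+\big(m|h_t|+C_*\xi\big)\dd t+\dd\mathcal M_t\,.
\end{equation}
We have $e^{-\mu r_*}r_t\leqslant D_t\leqslant r_t$ in mirror phases, and $f(r_*/2)\leqslant D_t\leqslant f(r_*)$ and $z_t\leqslant C_1r_*$ in synchronous ones. So, for some $c_2,C_4>0$,
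\begin{equation}\label{eq:equiv}
c_2z\leqslant D\leqslant C_4\big(z+\bar k*z+N\big)\,.
\end{equation}

The dissipation in \eqref{eq:dD} involves $k$, whereas \eqref{eq:equiv} involves $\bar k$. To compare them, let $\bar k_A=\bar k\mathbf 1_{(A,\infty)}$ and fix $A$ so large that $\vartheta:=C_4\|\bar k_A\|_1/c_2<1$. Since $\bar k\leqslant\bar k(0)k/k(A)+\bar k_A$, there is $\lambda>0$ such that
\[
\lambda D\leqslant c_1\big(z+k*z+N\big)+\lambda C_4\,\bar k_A*z\,.
\]
Multiply \eqref{eq:dD} by $e^{\lambda t}$, integrate and take expectations. With $\zeta(t)=\E z_t$ and $e_\lambda(t)=e^{-\lambda t}$, we obtain
\[
\zeta\leqslant P*\zeta+C\big(e_\lambda|Z_0|+e_\lambda*\E|h|+\xi\big)\,,\qquad P=\frac{\lambda C_4}{c_2}\,e_\lambda*\bar k_A\,.
\]
As $\|P\|_1=\vartheta<1$ and $\zeta$ is bounded, this inequality can be iterated. It yields
\begin{equation}\label{eq:key}
\E|Z_t|\leqslant\rho_0(t)|Z_0|+\big(\rho_0*\E|h|\big)(t)+C\xi\,,\qquad\rho_0=C\Big(e_\lambda+\sum_{j\geqslant1}P^{*j}*e_\lambda\Big)\,.
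\end{equation}
The function $\rho_0$ is integrable, bounded, and vanishes at infinity.

In case (i), $\bar k$ is a multiple of $k$. We can then replace $\bar k_A$ by $0$, and $\rho_0=Ce_\lambda$. In case (ii), $P(t)\leqslant C(1+t)^{-\sigma}$. Among $j$ times with sum $t$, one is at least $t/j$, so that
\begin{equation}\label{eq:powers}
P^{*j}(t)\leqslant j\|P\|_1^{j-1}\sup_{s\geqslant t/j}P(s)\leqslant Cj^{1+\sigma}\vartheta^{j-1}(1+t)^{-\sigma}\,.
\end{equation}
Summing over $j$ gives $\rho_0(t)\leqslant C(1+t)^{-\sigma}$.

The laws of $Y$ and $Y'$ do not depend on $\xi$. Summing \eqref{eq:key} over $t_1,\dots,t_J$ and letting $\xi\to0$ proves the proposition when $r_0\leqslant r_*/2$ and $|h|\leqslant1$. For general data, only the values of $g,g'$ on $[0,\max_jt_j]$ matter, so we may suppose them bounded. Divide the segment from $(y,g)$ to $(y',g')$ into equal pieces, short enough for these two conditions to hold on each piece. The triangle inequality for $\mathcal W_1$ gives the result.
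\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let $\Phi$ be bounded and $1$-Lipschitz. Condition on $\cG_0$ and use \eqref{eq:conditional} for both solutions. The environment cancels in $g-g'$. By Proposition~\ref{prop:frozen}, and by \eqref{eq:h} applied to $q-q'$,
\[
|\E\Phi(X_t)-\E\Phi(X'_t)|\leqslant\rho(t)\,\mm(X-X')\,,\qquad\rho:=\rho_0+\rho_0*\bar k\,.
\]
Kantorovich duality gives \eqref{eq:contraction}. In case (i), $\rho$ decays exponentially. In case (ii), both $\rho_0$ and $\bar k$ are $O((1+t)^{-\sigma})$ with $\sigma>1$, hence so is their convolution.
\end{proof}

\begin{remark}
The memory has to be inside the concave function. Treated as a source term in \eqref{eq:key}, it would require $\|\rho_0\|_1\|k\|_1<1$, which is a condition of weak coupling to the baths. In the proof above, only the tail $\bar k_A$ is treated in this way, and $A$ is chosen after $f$. This order of choices is possible because $r_*$ does not depend on $A$.
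\end{remark}

\subsection{The steady state: proof of Theorem~\ref{thm:ness}}\label{sec:ness}

We begin with a moment bound. As $u$ is autonomous, the $(q,p)$ block $\cR_X$ of $\cR$ is the resolvent of the harmonic chain alone. Any solution thus satisfies
\begin{equation}\label{eq:mild}
X=\cR_XX_0+\cR_X*\big(0,\,-b(q)+h^{(0)}+\iota_LF^L+\iota_RF^R\big)\,.
\end{equation}
By Lemma~\ref{lem:resolvent} and \eqref{eq:h}, $\sup_{t\geqslant0}\E|X_t|\leqslant C(1+\mm(X))$.

Next, fix $t_1,\dots,t_J\geqslant0$ and a bounded $1$-Lipschitz function $\Phi$, and write $\Phi_t=\Phi\big(((X,F)_{t+t_j})_{j\leqslant J}\big)$. For $A>0$ and a fixed environment $\cE$, start the system \eqref{eq:u}--\eqref{eq:frozen} from $0$ at time $-A$, with no memory of earlier times and with the force $\iota_LS+\iota_RF^R$. Let $\Psi_A(\cE)$ be the expectation of $\Phi$, evaluated on $(q,p,u^1+S,F^R)$ at the times $t_j$. Denote time shifts by $\theta_t$. For $t\geqslant A$, we apply \eqref{eq:conditional} with $s=t-A$, then Proposition~\ref{prop:frozen} with $y'=0$ and $g'=g-h^{(s)}$. Together with \eqref{eq:h} and the moment bound, this gives
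\begin{equation}\label{eq:forget}
\E\Big|\E\big[\Phi_t\,\big|\,\cG_{t-A}\big]-\Psi_A(\theta_t\cE)\Big|\leqslant C\big(1+\mm(X)\big)\sum_{j=1}^J\rho(A+t_j)\,.
\end{equation}
The number $\E\Psi_A(\theta_t\cE)=\E\Psi_A(\cE)$ depends neither on $t$ nor on the solution.

\begin{proof}[Proof of Theorem~\ref{thm:ness}]
Say that $(X,F)$ is an \emph{entire solution} if it solves \eqref{eq:GLE} on $\R$, if $\sup_t\E|X_t|<\infty$, and if for every $t$ the past $(X_s)_{s\leqslant t}$ is conditionally independent of $F$ given $(F_s)_{s\leqslant t}$. Steady states are entire solutions, and so are the time shifts of an entire solution.

\emph{Uniqueness.} Apply \eqref{eq:forget}, with $t=A$, to an entire solution restarted at time $-A$. We get $\E\Phi_0=\lim_{A\to\infty}\E\Psi_A(\cE)$. Hence all entire solutions have the same finite-dimensional marginals at non-negative times, and then at all times by shifting. In particular, an entire solution has the same law as its shifts, so it is a steady state.

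\emph{Existence.} Let $X^T$ vanish on $(-\infty,-T]$ and solve \eqref{eq:GLE} afterwards. By \eqref{eq:mild} and \eqref{eq:GLE}, $\E|X^T_t|^2+\E|\dot X^T_t|^2$ is bounded uniformly in $T$ and $t$. The laws of $(X^T,F)$ are therefore tight for the topology of local uniform convergence. Let $(X^*,F)$ be a limit point as $T\to\infty$. By Fatou's lemma, it has bounded second moments. It solves the integrated form of \eqref{eq:GLE}. Indeed, cutting the memory at range $A$ makes that equation continuous in the path, and causes an error of at most $C\bar k(A)$ per unit time in $L^1$, uniformly in $T$.

It remains to check non-anticipation. Let $\Xi$ be a bounded continuous function of $(X_s,F_s)_{s\leqslant t}$. Let $\Theta$ be a bounded measurable function of $F$ with $\E[\Theta\,|\,(F_s)_{s\leqslant t}]=0$. Since $(X^T_s)_{s\leqslant t}$ is a function of $(F_s)_{s\leqslant t}$, we have $\E[\Xi\,\Theta]=0$ for $(X^T,F)$. The law of $F$ does not depend on $T$, and $\Theta$ is an $L^1$ limit of bounded continuous functions for this law. So the identity passes to the limit, and $(X^*,F)$ is an entire solution.

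\emph{Rate.} Apply \eqref{eq:forget} with $A=t$ to $X$ and to $X^*$. The triangle inequality and Kantorovich duality give \eqref{eq:relax}.

\emph{Sharpness.} Take $n=d=1$, $K_L(t)=K_R(t)=(1+|t|)^{-\sigma}$ and $V_{\rm eff}(q)=q^2/2-q$, and put $K=K_L+K_R$. Averaging \eqref{eq:GLE} shows that the steady state has mean $(1,0)$. For the solution with zero initial condition, $v_t=\E q_t-1$ satisfies
\[
\ddot v+\big(1+K(0)\big)v+K'*v=-K\,.
\]
Suppose that $\mathcal W_1(\Law(X_t),\Law(X^*_0))=o(t^{-\sigma})$. Then $|v_t|+|\dot v_t|=o(t^{-\sigma})$. Splitting the convolution at $t/2$ gives $(K'*v)(t)=o(t^{-\sigma})$. The integral of the left-hand side over $[t,t+1]$ is thus $o(t^{-\sigma})$. That of the right-hand side is equivalent to $-2t^{-\sigma}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
It suffices to show that $\E[G\Phi_t]\to\E[G]\,\Phi^*$ for every integrable $G$, where $\Phi^*$ is the value of $\E\Phi_0$ in the steady state. Since $\Phi_t$ is bounded and measurable with respect to $\bigvee_s\cG_s$, we may assume, by conditioning and density, that $G$ is bounded and $\cG_s$-measurable for some $s$. By \eqref{eq:forget}, the difference between $\E[G\Phi_t]$ and $\E[G\Psi_A(\theta_t\cE)]$ tends to $0$ as $A\to\infty$, uniformly in $t\geqslant s+A$.

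The covariance of $\cE$ vanishes at infinity, by the Riemann--Lebesgue lemma. A stationary Gaussian process with this property is mixing \cite[Chapter 14]{CFS}. Therefore, for fixed $A$,
\[
\E\big[G\Psi_A(\theta_t\cE)\big]=\E\big[\E[G\,|\,\cE]\,\Psi_A(\theta_t\cE)\big]\underset{t\to\infty}\longrightarrow\E[G]\,\E\Psi_A(\cE)\,.
\]
We saw above that $\E\Psi_A(\cE)\to\Phi^*$ as $A\to\infty$, and the claim follows. For $X=X^*$, the claim is the mixing property, since the functions $\Phi_0$ and their shifts span a dense subspace of $L^2$.
\end{proof}

\section{Interacting chains}\label{sec:many}

Consider $N$ copies $X^1,\dots,X^N$ of the chain, each with its own independent baths, and let $\mathbf q$ be the collection of their positions $q^{(1)},\dots,q^{(N)}$. We add a force $I^c(\mathbf q)$ to the momentum equation of chain number $c$, and assume that
\begin{equation}\label{eq:interaction}
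\sup_{c,\mathbf q}|I^c(\mathbf q)|\leqslant\frac14\,,\qquad\sum_{c=1}^N|I^c(\mathbf q)-I^c(\mathbf q')|\leqslant\eta\sum_{c=1}^N|q^{(c)}-q'^{(c)}|\,.
\end{equation}
This covers a slab of any width whose rows interact with their neighbours through weak, bounded and Lipschitz forces, as well as weak mean-field forces of the same kind. In this section, $\mathcal W_1$ and $\mm$ refer to the sum over the chains of the Euclidean norms.

\begin{theorem}[Contraction uniform in the number of chains]\label{thm:many}
There is $\eta_0>0$, independent of $N$, such that Theorem~\ref{thm:contraction} holds under \eqref{eq:interaction} for all $\eta\leqslant\eta_0$, with a function $\rho$ independent of $N$. The system has a unique steady state, which is mixing. The bound \eqref{eq:relax} holds with $N+\mm(X)$ in place of $1+\mm(X)$, and with $C$ independent of $N$.
\end{theorem}

\begin{proof}
We extract a hidden diffusion from the left bath of each chain. As in \cite[Section 3]{HMP}, we couple the chains one by one, using \eqref{eq:coupling} with independent Brownian motions. Each chain has its own phases. For chain $c$, the difference of the external forces is now
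\[
h^c=g^c-g'^c+I^c(\mathbf q)-I^c(\mathbf q')\,.
\]
It is progressively measurable, and $|h^c|\leqslant1$ as soon as $|g^c-g'^c|\leqslant1/2$. The proof of \eqref{eq:key} uses nothing else about $h$. For close enough data, $\zeta(t)=\sum_c\E|Z^c_t|$ thus satisfies
\[
\zeta\leqslant\rho_0\sum_c|Z^c_0|+\rho_0*\sum_c|g^c-g'^c|+\eta_0\,\rho_0*\zeta+CN\xi\,.
\]
Take $\eta_0=1/(2\|\rho_0\|_1)$ and iterate. Then let $\xi\to0$ and subdivide general data as before. We obtain Proposition~\ref{prop:frozen} for the whole system, with $\rho_0$ replaced by $\sum_{j\geqslant1}\eta_0^{j-1}\rho_0^{*j}$. This function does not depend on $N$. It is bounded and integrable, and it vanishes at infinity. It equals $Ce^{-\lambda t/2}$ when $\rho_0=Ce^{-\lambda t}$, and it is $O((1+t)^{-\sigma})$ in case (ii), by the argument of \eqref{eq:powers}.

The proofs of Theorem~\ref{thm:contraction} and of Section~\ref{sec:ness} use only this proposition and the formula \eqref{eq:mild}. In that formula, the bounded force $I^c$ is grouped with $b$. Summing over $c$ gives the moment bound $C(N+\mm(X))$, and the rest is unchanged.
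\end{proof}

\section{Conclusion}

For chains that are harmonic at infinity, relaxation to a non-equilibrium steady state does not depend on the heat baths being Markovian. It is enough that the memory be integrable in the sense of (A1), and that one spectral density lie above a rational function, as in (A2). The hidden diffusion supplies the mirror coupling, and the stability of the harmonic chain brings distant trajectories back. For power-law kernels, the convergence is then as fast as the decay of the memory.

Some questions remain out of reach of this proof. Superquadratic potentials, which are understood in Markovian cases \cite{EH,RT,CEHR}, would require a replacement for Lemma~\ref{lem:return}. Non-integrable kernels, such as those of subdiffusive models \cite{GHMN,HMN}, violate (A1), and spectral densities that vanish somewhere violate (A2). Finally, our constants deteriorate quickly with the length $n$ of the chain, so the results say nothing about Fourier's law.

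\end{document}
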